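\documentclass[10pt]{amsart}
\usepackage{amsmath, amscd, amsthm, amssymb}
\title[Costello's formula as a projection formula]{Costello's symmetric product formula as a projection formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\cmod}{\overline{\mathcal M}}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathbb P}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
I give a short proof of Costello's formula for the descendent genus $g$
Gromov--Witten invariants of a smooth projective variety $X$ in terms of genus
$0$ invariants of the stack $S^{g+1}X$. For unobstructed curves in projective
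space, the formula is an identity of ordinary cycles on a smooth
Deligne--Mumford stack. The general case follows by intersecting this identity
with the virtual class. One constant in the original statement is corrected.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective variety $X$ and a genus $g>0$. Costello \cite{costello}
expressed each descendent genus $g$ invariant of $X$ as a sum, over graphs, of
genus $0$ invariants of the stack $S^{g+1}X=[X^{g+1}/S_{g+1}]$. The geometric
reason is that a general pointed curve of genus $g$ has essentially one map to
$\Pp^1$ with a prescribed polar divisor of degree $g+1$. The difficulty is that
the domain of a stable map to $X$ need not deform to a general curve, so the
count has to be made virtually. In this paper I reduce that step to the
ordinary projection formula.

Here is the argument. Let $M$ be a stack of pointed genus $g$ stable maps to
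$X$. For each graph $\rho$ there is a stack $M_\rho$ of genus $0$ maps to
$S^{g+1}X$, with a morphism $M_\rho\to M$. The fibre over a stable map depends
only on its pointed domain curve, so we are free to change the target. Embed the
coarse space of the universal curve over $M$ in $\Pp^N$ by a sufficiently ample
bundle. Every domain curve then acquires an unobstructed map to $\Pp^N$. This
gives a morphism from $M$ to the \emph{smooth} Deligne--Mumford stack $U$ of such
maps. If $U_\rho$ is the analogue of $M_\rho$ over $U$, then $U_\rho$ is smooth as
well, and
\begin{equation*}
 M_\rho=U_\rho\times_U M,\qquad [M_\rho]_{virt}=[U_\rho]\cdot[M]_{virt},
\end{equation*}
where the dot is the intersection product over $U$. Hence any relation among the
push-forwards of tautological classes from the $U_\rho$ holds virtually for $X$.
On $U$, Costello's formula amounts to a count of rational functions and the
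expansion of the exponential of a simple normal crossings divisor.

The result, Theorem \ref{main}, covers every $X$, every curve class, every
insertion and every choice of polar divisor allowed in \cite{costello}, and it
holds in the Chow group. The statement in \cite{costello} needs two amendments.
The stability condition must be that of maps to $S^{g+1}X$, as Herr and Wise
\cite{hw} observed. Also, the degree of the gluing map must be corrected when
$g\ge3$. Section \ref{sec example} shows that the formula is false with the
uncorrected constant.

\subsection{Relation to previous work}
\subsubsection*{Virtual push-forward}
Costello's proof rests on a push-forward theorem for virtual classes over Artin
stacks. He also introduces stacks of curves labelled by a semigroup, and develops
an intersection calculus for their boundary strata. Herr and Wise \cite{hw}
showed that the push-forward theorem is false as first stated. They proved a
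corrected version, and verified its hypotheses by constructing a stack of covers
which is proper over the stack of nodal curves. They leave the extension to
general graphs, and the deduction of the main theorem, to the reader. Their
method is carried over to $K$-theory in \cite{chl}. The push-forward theorem can
also be obtained from Manolache's virtual pull-backs \cite{manolache} and the
proper push-forward for Artin stacks of Bae, Schmitt and Skowera
\cite[Appendix B]{bs}; see \cite[Appendix B]{hhs} and
\cite[Proposition 2.19]{ci}.

None of these results or constructions is used here. All cycles live on
Deligne--Mumford stacks, and the only theorem about virtual classes that the proof
invokes is the base change property in \cite{bf}. The main term and the boundary
terms are handled by the same proposition.

\subsubsection*{Borrowed ideas}
The formula and the dimension count in section \ref{sec degree} are Costello's.
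Lemma \ref{fibre} is, in substance, the Cartesian square of \cite[\S3]{hw}.
Smooth global models for stacks of stable maps go back to Graber and
Pandharipande \cite[Appendix A]{gp}. Shoemaker \cite[\S4]{shoemaker} uses a
projective embedding of a coarse universal curve to place stable maps in the
smooth locus of a larger space of maps. Unobstructed curves in projective space
are also the base of the global Kuranishi charts of \cite{ams,hs}. The comparison
of cotangent lines and the expansion in section \ref{sec psi} are standard
techniques. What is new, as far as I know, is to use such a smooth model to
carry the whole formula over from the unobstructed case.

\subsection{Plan of the paper}
Section \ref{sec moduli} defines the terms of the formula. Section
\ref{sec virtual} constructs $U$ and proves the identity of virtual classes
displayed above. Sections \ref{sec degree} and \ref{sec psi} prove the formula on
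$U$, and section \ref{sec main} deduces it for $X$. Section \ref{sec example}
checks the constants in genus $3$.

\subsection{Notation}
The ground field is algebraically closed of characteristic zero. Chow groups
have rational coefficients, as in \cite{vistoli}. Dimensions may vary from one
connected component to another. The \emph{special points} of a component of a
marked nodal curve are the points of its normalization lying over markings or
nodes. References to \cite{costello} are to the arXiv version.

Fix $v=(g,T,\beta)$, where $g>0$, $T$ is a non-empty finite set, and $\beta$ is a
curve class. Write $\mf M$ for the smooth Artin stack of $T$-pointed nodal curves
of genus $g$, and $\cmod_v(X)$ for the stack of stable maps. The latter carries
cotangent classes $\psi_t=c_1(L_t)$ for $t\in T$, and an evaluation map $ev$ to
$X^T$.

\section{Moduli stacks}
\label{sec moduli}

\subsection{Covers}
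\label{sec covers}
Let $\mc B$ be a balanced twisted nodal curve of genus $0$, with a section of each
marked gerbe. A \emph{cover} is a finite \'etale map $\mc C'\to\mc B$ of degree
$g+1$ whose classifying map $\mc B\to BS_{g+1}$ is representable, together with a
labelling of the points of the coarse curve $C'$ above the markings of $\mc B$.
If $y'$ is a marking or node above $y$, let $d(y')$ be the local degree of the
map of coarse curves. The isotropy groups at $y$ and $y'$ have orders
\begin{equation*}
 m(y)=\lcm\{d(y')\mid y'\mapsto y\},\qquad m(y')=m(y)/d(y').
\end{equation*}
For a marking $x$ of $\mc B$, let $\psi_x=c_1(L_x)$, where $L_x$ is the cotangent
line of $\mc B$ along the given section.

We use the standard deformation theory of twisted curves \cite{acv,olsson}. Covers
form an algebraic stack, \'etale over the stack of twisted curves $\mc B$. It is
smooth, of dimension three less than the number of markings of $\mc B$. The
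smoothing parameters $s_e$ of the nodes $e$ of $\mc B$ are part of a system of
local coordinates. A node $e'$ of $C'$ above $e$ has local equation
$y_1y_2=s_e^{m(e')}$.

Choose a partition $T=I\amalg J$ and positive integers $d(i)$, for $i\in I$, with
sum $g+1$. Put $k=\#I+3g-1$. A cover has \emph{type $\eta$} if $C'$ is connected
of genus $g$, the markings of $\mc B$ are $\{\infty\}\amalg J\amalg\{1,\dots,k\}$,
and:
\begin{itemize}
\item the fibre over $\infty$ is labelled by $I$, with local degrees $d(i)$;
\item the fibre over $j\in J$ has $g+1$ points, one of which is labelled $j$;
\item the fibre over each of $1,\dots,k$ has one point of local degree $2$ and
$g-1$ of local degree $1$.
\end{itemize}
In particular $C'$ is $T$-pointed. The stack $\mf M_\eta$ of these covers has
dimension $k+\#J-2=3g-3+\#T=\dim\mf M$. Set
\begin{equation*}
 n=\frac{k!\,(g!)^{\#J}\,((g-1)!)^k}{2^k\,m(\infty)}.
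\end{equation*}

\subsection{Graphs}
Take a cover of type $\eta$. Cut $\mc B$ at some of its nodes, and cut $C'$ at all
the nodes above them. The \emph{graph} $\rho$ of the result is the map between the
dual graphs of the pieces, decorated with genera, markings and local degrees. We
write $e$ for edges downstairs, $e'$ for edges upstairs, and $\Aut\rho$ for the
group of automorphisms fixing the markings. Cutting no nodes gives $\rho=\eta$.
Define
\begin{equation}
\label{norm}
 \norm\rho=\frac{\#\Aut\rho}{\prod_e m(e)\,\prod_{e'}d(e')}.
\end{equation}
Each vertex downstairs determines a stack of possibly disconnected covers, in
which the half-edges count as markings. Let $\mf M_\rho$ be the product of these
stacks. Gluing the coarse source curves as $\rho$ prescribes gives a family $C'$
of $T$-pointed genus $g$ curves over $\mf M_\rho$. We write $\mc B$ for the
collection of base curves. If $e$ has halves $h_1,h_2$, put
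$\psi_e=\psi_{h_1}+\psi_{h_2}$.

\subsection{Maps to the symmetric product}
Let $Y$ be a smooth projective variety with a curve class $\beta$. (We need both
$Y=X$ and $Y=\Pp^N$.) Define $\cmod_\rho(Y)$ to be the stack of objects of
$\mf M_\rho$ with a map $f':C'\to Y$ of class $\beta$, such that
\begin{itemize}
\item[(S)] above each component of $\mc B$ with at most two special points there
is a component of $C'$ on which $f'$ is not constant.
\end{itemize}
A map to $S^{g+1}Y$ is the same as an \'etale cover of degree $g+1$ with a map to
$Y$, and (S) is the usual stability condition for it. So the stack attached to
one vertex is finite \'etale over an open and closed substack of the genus $0$
twisted stable maps to $S^{g+1}Y$, with sections of the marked gerbes. It is a
proper Deligne--Mumford stack by \cite[Theorem 1.4.1]{av}. The stack
$\cmod_\rho(Y)$ is cut out of the product of the vertex stacks by matching the
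evaluations along each $e'$, so it too is proper.

Suppose $\pi:C\to V$ is a family of nodal curves over a smooth algebraic stack, and
$F\subset\Hom_V(C,Y)$ is an open substack which is separated, Deligne--Mumford and
of finite type. Write $[F/V]\in A_*F$ for the virtual class of the relative
obstruction theory $(R\pi_*f^*TY)^\vee$, where $f$ is the universal map
\cite{bf,behrend}. By definition,
\begin{equation*}
 [\cmod_v(Y)]_{virt}=[\cmod_v(Y)/\mf M],\qquad
 [\cmod_\rho(Y)]_{virt}=[\cmod_\rho(Y)/\mf M_\rho].
\end{equation*}
The pull back of $TS^{g+1}Y$ to $\mc B$ is the direct image of $f'^*TY$. At one
vertex we therefore have the usual virtual class of maps to $S^{g+1}Y$. In
general we have the product of the vertex classes, pulled back along the
diagonals of $Y$, as in Behrend's axiom for cutting edges \cite{behrend}. This is
the sense, here as in \cite{costello}, in which tautological integrals over
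$\cmod_\rho(Y)$ are genus $0$ invariants of $S^{g+1}Y$.

\subsection{Contractions}
A \emph{contraction} $c:C'\to C$ is a map of families of $T$-pointed nodal curves
of genus $g$ which, on each geometric fibre, collapses some trees of rational
curves to points and is otherwise an isomorphism. It satisfies
$Rc_*\Oo_{C'}=\Oo_C$, after any base change. Every family of maps $f':C'\to Y$
factors uniquely as $f\circ c$, with $c$ a contraction and $f$ a $T$-pointed
stable map \cite[\S3]{bm}. This defines a proper morphism
\begin{equation*}
 q:\cmod_\rho(Y)\to\cmod_v(Y),
\end{equation*}
which commutes with evaluation at $T$.

\begin{lemma}
\label{fibre}
Let $f:C\to Y$ be a family of stable maps over a base $S$. Then
$S\times_{\cmod_v(Y)}\cmod_\rho(Y)$ is the stack of objects of $\mf M_\rho$ with
a contraction $c:C'\to C$, such that above each component of $\mc B$ with at most
two special points there is a component not collapsed by $c$. In particular it
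depends only on the pointed curve $C$, and not on $Y$ or $f$.
\end{lemma}
\begin{proof}
By uniqueness of the factorization, we need only identify condition (S) for
$f\circ c$. Let $R\subset C'$ be a component above a component of $\mc B$ with at
most two special points. By Riemann--Hurwitz, $R$ is rational with at most two
special points. If $c$ collapses $R$, then $f\circ c$ is constant on it.
Otherwise $c$ is an isomorphism near each non-special point of $R$. Then $c(R)$
is rational with at most two special points, and $f$ is non-constant on it by
stability.
\end{proof}

\subsection{Tautological classes}
For an edge $e'$ and $t\in T$, put $S(e',t)=1$ if $e'$ disconnects $C'$ and the
side containing $t$ has genus $0$, class $0$, and no other point of $T$. Put
$S(e',t)=0$ otherwise. This function is locally constant on $\cmod_\rho(Y)$. By
stability of $f$, it equals $1$ exactly when $e'$ disconnects $C'$ and $c$
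collapses the side containing $t$.

Take variables $z_t$ for $t\in T$. For each marking $x$ of $\eta$ downstairs, and
each edge $e$ of $\rho$, set
\begin{equation*}
 w_x=\sum_{t\in T,\ t\mapsto x}m(t)z_t,\qquad
 w_e=\sum_{e'\mapsto e}\ \sum_{t\in T}m(e')S(e',t)z_t .
\end{equation*}
The integrand of the formula is
\begin{equation}
\label{Psi}
 \Psi_\rho=e^{\sum_x w_x\psi_x}\prod_e\frac{1-e^{w_e\psi_e}}{\psi_e},
\end{equation}
expanded as a power series. It depends only on the cover and the contraction.

\section{Virtual classes}
\label{sec virtual}

From now on $M=\cmod_v(X)$ and $M_\rho=\cmod_\rho(X)$.

\subsection{A smooth base}
\begin{lemma}
\label{iota}
For some $N$, the universal curve over $M$ has a map $\phi$ to $\Pp^N$ such that,
on every geometric fibre $C$, the map $\phi$ is finite and
$H^1(C,\phi^*T\Pp^N)=0$.
\end{lemma}
\begin{proof}
The universal curve is the stack of stable maps with one more marking. Its coarse
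space $K$ is therefore projective (\cite[Theorem 1]{fp},
\cite[Theorem 1.4.1]{av}). Each fibre $C$ maps finitely to $K$, so an ample bundle
on $K$ pulls back to a relatively ample bundle over $M$. By Serre vanishing, a
high power of it is very ample on $K$ and has no $H^1$ on any fibre. Use this
power to embed $K$ in $\Pp^N$, and apply the Euler sequence.
\end{proof}

Only finitely many degrees occur for $\phi$. Let $U$ be the stack of $T$-pointed
genus $g$ stable maps $\phi:C\to\Pp^N$ of these degrees with
$H^1(C,\phi^*T\Pp^N)=0$. It is a separated Deligne--Mumford stack of finite type,
and Lemma \ref{iota} gives a morphism
\begin{equation*}
 \iota:M\to U
\end{equation*}
which preserves the pointed curve. Let $U_\rho=q^{-1}(U)\subset\cmod_\rho(\Pp^N)$.
It is proper over $U$. Since
$H^i(C',c^*\phi^*T\Pp^N)=H^i(C,\phi^*T\Pp^N)$, the representable maps
$U\to\mf M$ and $U_\rho\to\mf M_\rho$ are smooth, of the same relative dimension.
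Thus $U$ and $U_\rho$ are smooth. Lemma \ref{fibre}, applied to the two maps $f$
and $\phi$ on the universal curve over $M$, gives
\begin{equation}
\label{square}
 M_\rho=U_\rho\times_U M .
\end{equation}
The classes $\psi_t$ and $\Psi_\rho$ are pulled back from $U$ and $U_\rho$.

\subsection{Base change}
Let me recall two facts. First, since $U$ is smooth, its diagonal $\Delta$ is a
regular local immersion. Given classes $a,b$ on Deligne--Mumford stacks $A,B$
over $U$, we can therefore form
\begin{equation*}
 a\cdot b=\Delta^!(a\times b)\in A_*(A\times_UB).
\end{equation*}
This product commutes with proper push-forward, Chern classes and Gysin maps, and
$[U]\cdot b=b$. See \cite[\S\S6.2--6.4, 8.1]{fulton} and \cite[\S3]{vistoli}.

Second, let $h:V'\to V$ be a separated morphism of Deligne--Mumford type between
smooth stacks, which is either smooth or a regular local immersion. Then
\cite[Proposition 7.2]{bf} states that
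\begin{equation}
\label{bc}
 [F\times_VV'/V']=h^![F/V],
\end{equation}
where $h^!$ is flat pull back in the smooth case.

\begin{lemma}
\label{open}
If $c:C'\to C$ is a contraction over $V$, then $f\mapsto f\circ c$ is an open
immersion $\Hom_V(C,X)\to\Hom_V(C',X)$ which preserves the relative obstruction
theories.
\end{lemma}
\begin{proof}
It is a monomorphism, because $c$ is surjective and $c_*\Oo=\Oo$ after any base
change. The equality $Rc_*\Oo=\Oo$ identifies $R\pi_*f^*TX$ with
$R\pi'_*c^*f^*TX$. Each obstruction theory is adjoint to the derivative of the
universal map, so by the chain rule this identification respects them. The
morphism thus induces isomorphisms on tangent and obstruction spaces, and is
\'etale.
\end{proof}

\begin{proposition}
\label{transfer}
For every graph $\rho$, we have $[M_\rho]_{virt}=[U_\rho]\cdot[M]_{virt}$.
\end{proposition}
\begin{proof}
Put $Z=M\times_{\mf M}U$ and $Z_\rho=Z\times_UU_\rho$. A point of $Z$ is a pointed
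curve $C$ with two stable maps, $f$ to $X$ and $\phi$ to $\Pp^N$. A point of
$Z_\rho$ has, in addition, a cover and a contraction onto $C$. By Lemma
\ref{fibre} these extra data may be attached to $f$ as well as to $\phi$. We get a
Cartesian square with smooth vertical maps:
\begin{equation*}
\begin{CD}
 Z_\rho @>>> Z\\
 @V{u_\rho}VV @VV{u}V\\
 M_\rho @>{q}>> M.
\end{CD}
\end{equation*}
Now $Z_\rho$ is open in $\Hom_{U_\rho}(C,X)$. We compute $[Z_\rho/U_\rho]$ in two
ways.

By \eqref{bc} for $U\to\mf M$, we have $[Z/U]=u^*[M]_{virt}$. Factor
$U_\rho\to U$ as its graph, which is a base change of $\Delta$, followed by the
smooth projection $U_\rho\times U\to U$. Applying \eqref{bc} to both factors gives
$[Z_\rho/U_\rho]=[U_\rho]\cdot u^*[M]_{virt}$.

On the other hand, Lemma \ref{open} identifies $Z_\rho$, together with its
obstruction theory, with an open substack of
$M_\rho\times_{\mf M_\rho}U_\rho\subset\Hom_{U_\rho}(C',X)$. The projection to
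$M_\rho$ is $u_\rho$. So \eqref{bc} for $U_\rho\to\mf M_\rho$ gives
$[Z_\rho/U_\rho]=u_\rho^*[M_\rho]_{virt}$. Hence
\begin{equation*}
 u_\rho^*[M_\rho]_{virt}=[U_\rho]\cdot u^*[M]_{virt}.
\end{equation*}
Finally, $\sigma=(\mathrm{id},\iota)$ is a section of the smooth, separated,
representable map $u$. It is therefore a regular embedding, and both
$\sigma^!u^*$ and $\sigma^!u_\rho^*$ are the identity. Apply $\sigma^!$ to the last
equation.
\end{proof}

\section{The degree}
\label{sec degree}

\subsection{Rational functions on a general curve}
\begin{lemma}
\label{degree}
The map $q:U_\eta\to U$ satisfies $q_*[U_\eta]=n[U]$.
\end{lemma}
\begin{proof}
The two stacks are smooth of the same dimension, since
$\dim\mf M_\eta=\dim\mf M$. Singular covers form a divisor in $U_\eta$, so they do
not occur over a general point of any component of $U$. By generic smoothness, the
degree is the number of points in a general fibre, weighted by automorphisms. As
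$U\to\mf M$ is smooth, we must count the smooth covers of type $\eta$ whose source
is a general pointed curve $(C,p_t)$.

Put $P=\sum_{i\in I}d(i)p_i$. Riemann--Roch gives $h^0(P)\ge2$. Let $h$ be any
non-constant function whose polar divisor $P'$ satisfies $P'\le P$, and suppose
$P'$ is supported at $a$ points. By Riemann--Hurwitz, $h$ has $2g-2+\deg P'+a$
ramification points over $\mathbb A^1$, counted with multiplicity. It is finite at
$\#T-a$ markings. So the number $r$ of distinct values of $h$ at all these points
satisfies
\begin{equation*}
 r\le 2g-2+\deg P'+\#T\le 3g-1+\#T,
\end{equation*}
and $r\ge2$ because $g>0$. These $r$ values determine $(C,p_t)$ up to finitely many
choices, and an affine change of $h$ does not alter $(C,p_t)$. The pointed curves
arising in this way therefore have at most $r-2$ moduli. Ours is general, so
$r-2\ge3g-3+\#T$, and equality holds throughout.

Thus $P'=P$, the map $h$ has $k$ distinct simple branch points in $\mathbb A^1$,
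and the values $h(p_j)$, $j\in J$, differ from these and from each other.
Moreover $h^0(P)=2$, since otherwise some non-constant $h$ would have $P'<P$. So
$h$ is unique up to affine transformations. It determines the twisted cover. There
remain $k!$ ways to label the branch points, $(g-1)!$ ways to label the fibre over
each of them, and $g!$ ways to label the fibre over each $h(p_j)$. The sections of
the marked gerbes have $2^km(\infty)$ automorphisms. The count is $n$.
\end{proof}

\section{Cotangent classes}
\label{sec psi}

The singular covers form a normal crossings divisor in $U_\eta$, with local
equations $s_e=0$. At a general point of an irreducible component $D$, the curve
$\mc B$ has one node $e$. Put $w_D=w_e$.

\subsection{Comparison of cotangent lines}
\begin{lemma}
\label{compare}
On $U_\eta$ we have
$\sum_t z_t\,q^*\psi_t=\sum_xw_x\psi_x-\sum_Dw_D[D]$.
\end{lemma}
\begin{proof}
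Let $L'_t$ be the cotangent line of $C'$ at $t$, and let $x$ be the marking below
$t$. Both $(L'_t)^{\otimes d(t)}$ and $L_x^{\otimes m(x)}$ are the cotangent line
of the coarse base curve, so $c_1(L'_t)=m(t)\psi_x$. The derivative of $c$ is a
map $q^*L_t\to L'_t$, invertible off the boundary. It suffices to show that it
vanishes along $D$ to order $\sum_{e'}m(e')S(e',t)$.

Restrict to a germ of a curve transverse to $D$ at a general point, with parameter
$s=s_e$. In the special fibre, the preimage under $c$ of the marking $t$ is either
a point, or a tree attached to the rest of $C'$ at one node. The nodes with
$S(e',t)=1$ are those on the path from the rest of $C'$ to $t$. Pass to the
minimal resolution of the surface $C'$. This replaces each $e'$ by a chain with
$m(e')$ nodes, so the path now has $\sum_{e'}m(e')S(e',t)$ nodes.

Over a neighbourhood of the section $t$ of $C$, the map $c$ is now a proper
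birational morphism of regular surfaces, and hence a sequence of point blow-ups.
Each centre is a smooth point of the special fibre, since that fibre stays
reduced. A blow-up centred on the section has the form $y=sy_1$ in a fibre
coordinate. It adds one node to the path and one to the order of vanishing. The
other blow-ups change neither number.
\end{proof}

\subsection{The sum over graphs}
\begin{lemma}
\label{snc}
If $w_D\neq0$, then $D$ is smooth.
\end{lemma}
\begin{proof}
Call the side of a node of $\mc B$ which does not contain $\infty$ its \emph{far
side}. If the far side has no markings, then the cover is trivial over it, by
induction from the leaves. Each $e'$ then cuts off an unmarked rational tree. Every
$t$ lies on the other side, which has genus $g>0$, so $w_D=0$.

Thus the far side has a marking. Its set of markings, and the degree of
$\phi\circ c$ above it, are constant along the normalization of $D$. If two
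branches of $D$ met, some $\mc B$ would have two nodes for which these data agree.
The two far sides share a marking, so one contains the other. The part of $\mc B$
between the nodes is then an unmarked tree, attached at two points, above which
$\phi\circ c$ has degree $0$. One of its components has at most two special
points, contradicting (S).
\end{proof}

\begin{proposition}
\label{smooth case}
In the Chow group of $U$,
\begin{equation*}
 n\,e^{\sum_tz_t\psi_t}\cap[U]
 =\sum_\rho\frac1{\norm\rho}\,q_*\big(\Psi_\rho\cap[U_\rho]\big),
\end{equation*}
where $\rho$ runs over isomorphism classes of graphs.
\end{proposition}
\begin{proof}
By Lemmas \ref{degree} and \ref{compare}, the left side is the push-forward from
$U_\eta$ of
\begin{equation*}
 e^{\sum_xw_x\psi_x}\prod_{D:\,w_D\ne0}e^{-w_D[D]} .
\end{equation*}
The divisors in this product are smooth and meet transversally. The conormal
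bundle of $i:D\to U_\eta$ is the product of the two cotangent lines at the node,
and has class $\psi_e$. Therefore
\begin{equation*}
 e^{-w_D[D]}=1+i_*\left(\frac{1-e^{w_e\psi_e}}{\psi_e}\right).
\end{equation*}
Multiply out. There is one term for each set of divisors, namely the expression
\eqref{Psi} on their intersection. The disjoint union of these intersections
parameterizes points of $U_\eta$ with a set of distinguished nodes of $\mc B$,
each having $w_e\neq0$. We may drop this last condition, since \eqref{Psi}
vanishes when some $w_e=0$. Sorting by graphs, we obtain the push-forward of
$\sum_\rho\Psi_\rho\cap[V_\rho]$. Here $V_\rho$ is the smooth stack of points of
$U_\eta$ with a set of distinguished nodes whose graph is isomorphic to $\rho$.
Only finitely many $V_\rho$ are non-empty.

It remains to compare $V_\rho$ with $U_\rho$. Let $G_\rho\to V_\rho$ parameterize
an isomorphism of the graph with $\rho$, together with a section of the
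$\mu_{m(e)}$-gerbe at each distinguished node. This map is proper and \'etale, of
degree $\#\Aut\rho/\prod_em(e)$. Cutting the nodes gives a map $G_\rho\to U_\rho$.

Conversely, take an object of $U_\rho$. The sections identify the gerbes at the
two halves of $e$ with $B\mu_{m(e)}$. Gluing them by inversion in $\mu_{m(e)}$
gives a balanced node with a section, and this operation is inverse to cutting
\cite[\S5.1 and Appendix A]{agv}. To glue the covers as well, we must choose for
each $e'$ an equivariant bijection between two $\mu_{m(e)}$-orbits of size
$d(e')$. There are $d(e')$ choices. So $G_\rho\to U_\rho$ is finite \'etale of
degree $\prod_{e'}d(e')$.

Both maps from $G_\rho$ lie over $U$ and respect $\Psi_\rho$. By \eqref{norm}, the
classes $\Psi_\rho\cap[V_\rho]$ and $\norm\rho^{-1}\Psi_\rho\cap[U_\rho]$ therefore
have the same push-forward to $U$.
\end{proof}

\section{Genus $g$ invariants in terms of genus $0$}
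\label{sec main}

\subsection{The formula}
\begin{theorem}[Main theorem]
\label{main}
Let $X$ be a smooth projective variety, and let $v=(g,T,\beta)$ with $g>0$ and
$T\ne\emptyset$. Choose $\eta$ as in section \ref{sec covers}. Then
\begin{equation*}
 e^{\sum_tz_t\psi_t}\cap[\cmod_v(X)]_{virt}
 =\sum_\rho\frac1{n\norm\rho}\,
 q_*\big(\Psi_\rho\cap[\cmod_\rho(X)]_{virt}\big)
\end{equation*}
in the Chow group of $\cmod_v(X)$. In particular, for all $\alpha\in H^*(X^T)$,
\begin{multline*}
 \int_{[\cmod_v(X)]_{virt}}e^{\sum_tz_t\psi_t}\,ev^*\alpha\\
 =\sum_\rho\frac1{n\norm\rho}\int_{[\cmod_\rho(X)]_{virt}}
 e^{\sum_xw_x\psi_x}\prod_e\frac{1-e^{w_e\psi_e}}{\psi_e}\;ev^*\alpha .
\end{multline*}
\end{theorem}
\begin{proof}
Take the product over $U$ of Proposition \ref{smooth case} with $[M]_{virt}$. The
left side becomes $n\,e^{\sum z_t\psi_t}\cap[M]_{virt}$. On the right side,
\eqref{square}, the projection formula and Proposition \ref{transfer} give
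\begin{equation*}
 q_*(\Psi_\rho\cap[U_\rho])\cdot[M]_{virt}
 =q_*\big(\Psi_\rho\cap([U_\rho]\cdot[M]_{virt})\big)
 =q_*(\Psi_\rho\cap[M_\rho]_{virt}).
\end{equation*}
The second formula follows because $q$ commutes with evaluation at $T$.
\end{proof}

\subsection{Comparison with the original statement}
This is the main theorem of \cite[\S8]{costello}. There, a graph also records a
curve class at each vertex, whereas $\cmod_\rho(X)$ here contains all distributions
of $\beta$. The two sums agree by the orbit--stabilizer formula.

Let me spell out the two amendments. First, Costello requires $C'\to X$ to be
stable, and identifies the resulting stack with a stack of stable maps to
$S^{g+1}X$. The former is not proper in general \cite[\S3]{hw}. Condition (S)
defines the latter, which is the stack the theorem is about. When $X$ is a point
the two coincide.

Second, $\norm\rho$ is introduced in \cite[\S4]{costello} as the degree of the
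product of the vertex stacks over the boundary stratum. Its value is given there
as $\#\Aut\rho/\prod_em(e)^2$. The proof of Proposition \ref{smooth case} shows
that the degree, in the sense of the correspondence $G_\rho$, is \eqref{norm}. The
two values agree when the local degrees above each edge are pairwise coprime. This
always holds for $g\le2$, and so covers the examples in \cite{costello}.

\section{An example}
\label{sec example}

\subsection{A calculation in genus $3$}
This section is not needed for the proof. It shows that the change of constant is
forced. Let $X$ be a point, $g=3$ and $T=I=\{t\}$, so that $d(t)=4$ and $k=9$.

The stack $\cmod_\rho(X)$ maps to a product of spaces $\cmod_{0,l}$. The degree is a
Hurwitz number, divided by $m$ for each marking and half-edge downstairs. Each
$\psi$ class is $1/m$ times the class $\bar\psi$ of the coarse curve. Cancel
the factors from the markings, and the labels of the unramified marked points,
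against $n$. The theorem becomes
\begin{equation*}
 9!\int_{\cmod_{3,1}}\psi^7=\sum_\rho H_\rho I_\rho .
\end{equation*}
Here $H_\rho$ is $\prod_{e'}d(e')/\#\Aut\rho$ times the product of the Hurwitz
numbers of the vertices upstairs, with the points over the nodes labelled. The
number $I_\rho$ is the coefficient of $z^7/7!$ in
\begin{equation*}
 \int_{\prod\cmod_{0,l}}e^{z\bar\psi_\infty/4}
 \prod_e\frac{1-e^{z\bar\psi_e/d_e}}{\bar\psi_e},
\end{equation*}
where $d_e$ is the local degree at the unique $e'\mapsto e$ with $S(e',t)=1$.

Beyond such an $e'$ lies a genus $3$ cover of degree $d_e\in\{2,3\}$, totally
ramified at $e'$. It accounts for $5+d_e$ of the nine simple branch points. So the
profile above $e$ is $(3,1)$, $(2,1,1)$ or $(2,2)$, and there are at most two edges.

The genus $3$ Hurwitz numbers with one totally ramified point, in degrees $2$, $3$
and $4$, are $1/2$, $729$ and $(6^9-3\cdot2^9)/48=209920$. The genus $0$ numbers we
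need are $1/a$ for the profiles $(a),(a)$; $1$ for $(a+b),(a,b)$; and $8$ for
$(4),(2,1,1)$. This gives the following table.
\begin{equation*}
\begin{array}{l|r|r|r|r}
 \text{profiles at the edges}&\text{graphs}&H_\rho&I_\rho&16\times\text{total}\\ \hline
 \text{none}&1&209920&4^{-7}&205\\
 (3,1)&9&2187&-3^{-7}&-144\\
 (2,1,1)&36&4&-19/256&-171\\
 (2,2)&72&1&-1/128&-9\\
 (3,1),\ (2,1,1)&72&3&7/192&126\\
 (2,2),\ (2,1,1)&72&1&7/128&63
\end{array}
\end{equation*}
The last column sums to $70$, so
\begin{equation*}
 \int_{\cmod_{3,1}}\psi^7=\frac{70}{16\cdot9!}=\frac1{24^3\cdot3!},
\end{equation*}
in agreement with the Witten--Kontsevich theorem \cite{kontsevich}. Using
$m(e)^2$ in place of $m(e)\prod_{e'\mapsto e}d(e')$ would halve the two rows
containing $(2,2)$, and would give $43$ in place of $70$.

\end{document}
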